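# Approximate monotone local search for submodular costs, and its exact complexity for every weight vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esmer, Kulik, Marx, Neuen and Sharma showed how to turn a parameterized approximation algorithm for a monotone subset problem into an exponential-time approximation algorithm. They later proved that their exponential base is optimal for cardinality costs, and reached it up to an additive $\varepsilon$ for weighted costs. We show that the base in their original theorem holds for every monotone submodular cost, with a deterministic polynomial-space algorithm. For weighted costs, we determine the oracle complexity of every individual weight vector up to a polynomial factor. This removes both the $\varepsilon$ and the $2^{o(n)}$ cost of derandomization, and gives an exponential speed-up for weights such as $1,2,\dots,n$.

## 1. Introduction

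### 1.1 The model

Let $U$ be a set of $n$ elements. Let $\mathcal F\subseteq 2^U$ contain $U$ and be closed under supersets. A *cost function* is a monotone submodular $f:2^U\to\mathbb Q_{\ge0}$ with $f(\emptyset)=0$. Write $f(A\mid B)=f(A\cup B)-f(B)$. The cost is *additive* if $f(X)=w(X)=\sum_{i\in X}w_i$. We assume $w_i>0$, since elements of weight zero can be taken for free.

Fix rational constants $\alpha\ge1$, $c\ge1$ and $\beta>1$. A *$\beta$-approximation* finds $X\in\mathcal F$ with $f(X)\le\beta\min_{S\in\mathcal F}f(S)$.

An *$\alpha$-extension oracle* receives a query $(T,\ell)$ and returns $X\in\mathcal F$ with $X\supseteq T$ and
$$f(X\mid T)\le\alpha f(Y\mid T)\qquad\text{whenever } |Y|\le\ell \text{ and } T\cup Y\in\mathcal F. \tag{1}$$
This query has *price* $c^\ell$. Evaluating $f$ or testing membership in $\mathcal F$ has price 1. Running time includes all prices. For additive costs this is the model of [3].

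We also allow $c=\infty$, with the conventions $\alpha=\beta$, $1/c=0$ and $c^0=1$. Then only $\ell=0$ is available, and a membership test implements the oracle: return $T$ if it is feasible and $U$ otherwise.

Our algorithms use (1) on just one query, and only for a set $Y$ disjoint from $T$ with $|Y|=\ell$. They therefore also work with the oracles of [1,2] for cardinality costs, which promise only $|X\setminus T|\le\alpha\ell$. If the oracle is randomized, they inherit its success probability. An infeasible answer is replaced by $U$.

Implicit constants may depend on $\alpha,c,\beta$. The notation $O^*$ hides polynomials in $n$ and in the bit length of the costs.

### 1.2 Previous results

* Fomin, Gaspers, Lokshtanov and Saurabh [4] treated the exact case $\alpha=\beta=1$. They obtained randomized time $O^*((2-1/c)^n)$, and an extra factor $2^{o(n)}$ deterministically.
* The main theorem of Esmer, Kulik, Marx, Neuen and Sharma [1] treats $f(X)=|X|$ and $\alpha=\beta$. They also found the optimal base with membership queries alone, $\operatorname{brute}(\beta)=1+(\beta-1)^{\beta-1}/\beta^\beta$.
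* The same authors [2] determined the optimal base $\operatorname{amls}(\alpha,c,\beta)$ for cardinality costs and all parameters. They obtained randomized time $O^*(\operatorname{amls}^n)$ and deterministic time $\operatorname{amls}^n2^{o(n)}$. In particular, the base of [1] cannot be lowered in this model.
* For additive costs, the same authors [3] obtained time $O((\operatorname{amls}+\varepsilon)^n)$ for every $\varepsilon>0$, and $\operatorname{brute}(\beta)^{n+o(n)}$ with membership queries alone.

Gaspers [5] recently obtained faster exact algorithms from extension subroutines whose running time depends on the sampled set. That information lies outside the present model. I know of no earlier version of approximate monotone local search, or of approximate brute force, for submodular costs.

### 1.3 New results

For $\theta>0$ put $z=e^{-\theta}$ and
$$d(\theta)=1+\max\left\{0,\ \frac{(1-z)\,(z^{\beta-1}-z^{\alpha-1}/c)}{1-z^\alpha/c}\right\},\qquad d(0)=1. \tag{2}$$
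Define
$$d_*=d_*(\alpha,c,\beta)=\sup_{\theta\ge0}d(\theta),\qquad Z(w)=\sup_{\lambda\ge0}\prod_{i\in U}d(\lambda w_i).$$
Then $Z(w)\le d_*^n$, with equality for unit weights.

**Theorem 1 (submodular costs).** Let $\alpha\ge\beta$. For arbitrary monotone submodular costs, there is a deterministic $\beta$-approximation that runs in time $O^*(d_*^n2^{o(n)})$ and polynomial space.

**Theorem 2 (every weight vector).** Let $\alpha\ge1$ be arbitrary and let the cost be additive with weights $w$.

(a) For every fixed $\varepsilon>0$, there is a deterministic $\beta$-approximation whose oracle queries have total price at most $Z(w)\operatorname{poly}(n)$ and whose running time is $O^*(Z(w)+2^{\varepsilon n})$. In particular, there is one with running time $O^*(d_*^n)$.

(b) Fix any $w$. Suppose a randomized algorithm finds a $\beta$-approximation with probability at least $1/2$, for every $\mathcal F$ and every $\alpha$-extension oracle, and always has total price at most $Q$. Then $Q+1\ge Z(w)/\operatorname{poly}(n)$. The polynomial does not depend on $w$.

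(c) We have $d_*=\operatorname{amls}(\alpha,c,\beta)$ for finite $c$, and $d_*=\operatorname{brute}(\beta)$ for $c=\infty$.

Thus Theorem 1 with $\alpha=\beta$ extends the theorem of [1] to all monotone submodular costs, with the same ratio and the same base. By Theorem 2(b), that base is optimal.

If $\alpha<\beta$, an $\alpha$-extension oracle is also a $\beta$-extension oracle, so Theorem 1 gives the base $d_*(\beta,c,\beta)$. The smaller additive base $d_*(\alpha,c,\beta)$ is in general unattainable.

**Theorem 3 (the hypothesis $\alpha\ge\beta$ is needed).** Let $0<\varepsilon<1/\beta$ and $0<\ln c\le\varepsilon^3/27$. For large $n$, every randomized $\beta$-approximation for matroid rank costs with success probability at least $1/2$ has worst-case price at least $c^{(1/\beta-\varepsilon)n}$, even with a 1-extension oracle.

On the other hand, for each $\alpha<\beta$ there is $\tau<1/\beta$ such that, as $c\downarrow1$,
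$$\ln d_*(\alpha,c,\beta)\le(\tau+o(1))\ln c,\qquad \ln d_*(\beta,c,\beta)\le(1/\beta+o(1))\ln c .$$

### 1.4 Consequences

1. **Every monotone problem with a submodular cost has a 2-approximation in time $1.25^{n+o(n)}$.** Only value and membership queries are needed. This fails for subadditive costs. Take $f(X)=\lceil 2|X|/n\rceil$, and let $\mathcal F$ consist of one hidden set of size $n/2$ and all larger sets. Then any ratio below 2 requires $2^n/\operatorname{poly}(n)$ queries, far above $\operatorname{brute}(\beta)^n$.

2. **Submodular Vertex Cover.** This problem has a polynomial-time 2-approximation [6]. Running it on the graph minus $T$, with cost $f(\cdot\mid T)$, gives an oracle with $(\alpha,c)=(2,1)$. Theorem 1 then applies to every $\beta\in(1,2)$. For $\beta=3/2$ the base is
$$1+\max_z\frac{\sqrt z-z}{1+z}=\frac{1+\sqrt2}{2}<1.2072 .$$

3. **Exponential gains for non-uniform weights.** For $w_i=i$, the bounded variation of $\ln d$ (Lemma 4) shows that $Z(w)$ is within a constant factor of
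$$\exp\Big(n\max_{x>0}\frac1x\int_0^x\ln d(\theta)\,\mathrm d\theta\Big).$$
If $d_*>1$, this average is always below $\ln d_*$, and it tends to 0 as $x\to0$ and as $x\to\infty$. So the base is strictly below $d_*$. For $(\alpha,c,\beta)=(2,1,3/2)$ it is numerically about $1.161$, against $1.207$ in the bound of [3].

4. **Derandomization with polynomial overhead.** Even for unit weights, Theorem 2(a) removes the factor $2^{o(n)}$ from the single-oracle deterministic bounds of [1,2]. For $c=\infty$ it proves the deterministic $O^*(\operatorname{brute}(\beta)^n)$ bound that was claimed in an early version of [1] and later withdrawn. Remark 11 gives the same improvement for [4].

Two questions remain open: whether the overhead in Theorem 1 can be made polynomial, and the exact submodular base when $\alpha<\beta$.

### 1.5 Method and credit

The proofs rest on a change-of-measure identity for one element, with a free multiplier $\theta$. For additive costs, we sweep a common multiplier and use a discrete crossing argument. For submodular costs, an element's marginal cost depends on earlier choices. We order the elements greedily, which reduces the problem to a game with unit weights, and win that game by adjusting the multiplier with feedback.

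Several ingredients are borrowed. The identity is modelled on the optimality conditions of rate-distortion theory [7, Ch. 10], and the feedback rule resembles a dual subgradient update. Weighting a sample by its reciprocal running time is central to [5]. Multiplying greedy covers of a few blocks is the covering-code construction of Dantsin et al. [8]. The lower bounds use planted solutions as in [1,2], and hidden-set submodular functions in the style of [9].

## 2. One element

The bit $s$ indicates whether an element lies in the target solution, and the bit $t$ whether it lies in the queried set. Put
$$g(s,t)=t+\alpha s(1-t)-\beta s .$$
So $g(0,0)=0$, $g(0,1)=1$, $g(1,0)=\alpha-\beta$ and $g(1,1)=1-\beta$. Let $G=\max\{\alpha,\beta\}$, so that $|g|\le G$.

For $\theta>0$ and $z=e^{-\theta}$, define
$$y=\min\{z^\alpha/c,\ z^\beta\},\qquad p=p(\theta)=\frac{z^\beta-y}{1-y}.$$
Then
$$0\le p\le z^\beta,\qquad z^\beta=p+(1-p)y,\qquad d(\theta)=1-p+p/z. \tag{3}$$

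**Lemma 4.** We have $1\le d(\theta)\le1+e^{-(\beta-1)\theta}$. The function $\ln d$ is Lipschitz and has finite total variation on $[0,\infty)$.

*Proof.* The bounds follow from (3). Next, $d=1+\max\{0,h\}$, where
$$h(\theta)=\frac{1-e^{-\theta}}{1-e^{-\alpha\theta}/c}\cdot\big(e^{-(\beta-1)\theta}-e^{-(\alpha-1)\theta}/c\big).$$
Both factors extend to bounded $C^1$ functions on $[0,\infty)$ whose derivatives decay exponentially. (When $c=1$, the singularity at 0 is removable.) Also $h(0)=0$. Hence $h'$ is bounded and integrable. Finally, $x\mapsto\ln(1+\max\{0,x\})$ is 1-Lipschitz. ∎

Define a measure $\mu_\theta$ on $\{0,1\}$, of total mass $d(\theta)$, by
$$\mu_\theta(0)=1-p,\qquad \mu_\theta(1)=p/z .$$
Define probability distributions $\nu_\theta(\cdot\mid s)$ on $\{0,1\}$ by
$$\nu_\theta(1\mid0)=p,\qquad \nu_\theta(1\mid1)=pz^{-\beta}.$$
Let $\gamma_\theta(s,t)=\theta g(s,t)$, except that $\gamma_\theta(1,0)=\max\{(\alpha-\beta)\theta,\,-\ln c\}$. In all cases,
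$$\gamma_\theta(s,t)\ge\theta g(s,t),\qquad |\gamma_\theta(s,t)|\le G\theta. \tag{4}$$

**Lemma 5.**

(i) For all $s,t$, we have $\mu_\theta(t)\,c^{-s(1-t)}=\nu_\theta(t\mid s)\,e^{\gamma_\theta(s,t)}$.

(ii) There is a constant $\delta>0$ such that $g(s,t)>0$ implies $\nu_\theta(t\mid s)\le e^{-\delta\theta}$.

(iii) If $p(\theta)>0$, there is a probability distribution $\pi_\theta$ on $\{0,1\}$ such that, for both values of $t$,
$$\sum_s\pi_\theta(s)\,c^{-s(1-t)}e^{-\theta g(s,t)}=1/d(\theta).$$

*Proof.* (i) The three cases other than $(s,t)=(1,0)$ are immediate. By (3), $\nu_\theta(0\mid1)=(1-p)yz^{-\beta}$. For finite $c$ we have $e^{\gamma_\theta(1,0)}=z^\beta/(cy)$, so both sides equal $(1-p)/c$. For $c=\infty$ both sides vanish.

(ii) We have $\nu_\theta(1\mid0)\le z^\beta$ and $\nu_\theta(0\mid1)\le z^{\alpha-\beta}$. The second bound is needed only if $\alpha>\beta$.

(iii) Write $K(s,t)=c^{-s(1-t)}e^{-\theta g(s,t)}$. Since $p>0$, we have $z^{\alpha-\beta}/c<1$, and hence $\gamma_\theta=\theta g$. Moreover,
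$$K(0,0)=1>z=K(0,1),\qquad K(1,0)=z^{\alpha-\beta}/c<z^{1-\beta}=K(1,1).$$
So for some distribution $\pi_\theta$, the sum $\sum_s\pi_\theta(s)K(s,t)$ takes the same value $v$ for both $t$. By (i), $\sum_t\mu_\theta(t)K(s,t)=1$ for both $s$. Averaging over $\pi_\theta$ gives $v\,d(\theta)=1$. ∎

For a ground set of size $n\ge1$, fix a positive integer $\Theta=O(\log 2n)$ with
$$e^{-\delta\Theta}\le\frac1{2n},\qquad e^{-(\beta-1)\Theta}\le\frac1n. \tag{5}$$
The *levels* are the $n\Theta$ numbers $1/n,2/n,\dots,\Theta$.

## 3. Covers

Define the *excess*
$$\Delta_f(S,T)=f(T)+\alpha f(S\mid T)-\beta f(S).$$
For additive costs, $\Delta_w(S,T)=\sum_iw_i\,g(s_i,t_i)$, where $s$ and $t$ are the indicator vectors of $S$ and $T$.

A query $(T,\ell)$ *serves* $S$ if $|S\setminus T|=\ell$ and $\Delta_f(S,T)\le0$. A *cover* is a family of queries that serves every $S\subseteq U$. Its price is the sum of the prices of its queries.

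If $(T,\ell)$ serves an optimal solution $S$, then (1) with $Y=S\setminus T$ shows that the oracle's answer costs at most
$$f(T)+\alpha f(S\mid T)\le\beta f(S).$$
So it suffices to ask all queries of a cover and return the cheapest answer.

A *fractional cover* is a function $x:2^U\to\mathbb R_{\ge0}$ such that
$$\sum_{T:\ \Delta_f(S,T)\le0}x(T)\,c^{-|S\setminus T|}\ge1\qquad\text{for all }S\subseteq U .$$
Its *mass* is $\sum_Tx(T)$.

**Lemma 6.** If $f$ has a fractional cover of mass $M$, then a cover of price at most $(n+1)^2M$ can be computed from $f$ deterministically in time $O^*(8^n)$.

*Proof.* Finding a cover is a weighted set cover problem with $2^n$ points and at most $(n+1)2^n$ sets. Give each available query $(T,\ell)$ with $\ell\le n$ the value $x(T)c^{-\ell}$. This is a feasible solution of the linear relaxation, of price at most $(n+1)M$.

The greedy algorithm for weighted set cover on $N$ points is within a factor $1+\ln N$ of the optimum of the linear relaxation [10]. Here that factor is at most $n+1$. The algorithm has at most $2^n$ rounds, each taking time $O^*(4^n)$. ∎

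The algorithm does not need to know $x$. We therefore only have to prove that good fractional covers exist, and no real-valued probabilities are ever computed.

**Lemma 7 (chain inequality).** Suppose that $f$ is additive or that $\alpha\ge\beta$. Let $B_1,\dots,B_b$ partition $U$, and let $S,T\subseteq U$. Put $S_j=S\cap B_j$, $T_j=T\cap B_j$ and $T_{<j}=T_1\cup\dots\cup T_{j-1}$. Let $f_j$ be the cost function $f(\cdot\mid T_{<j})$ on $B_j$. Then
$$\Delta_f(S,T)\le\sum_j\Delta_{f_j}(S_j,T_j).$$

*Proof.* For additive $f$, equality holds. In general, $f(S)=f(T)+f(S\mid T)-f(T\mid S)$, so
$$\Delta_f(S,T)=(1-\beta)f(T)+\beta f(T\mid S)+(\alpha-\beta)f(S\mid T). \tag{6}$$
Telescoping and submodularity give
$$\begin{aligned}
f(T)&=\sum_jf_j(T_j),\\
f(T\mid S)&=\sum_jf(T_j\mid S\cup T_{<j})\le\sum_jf_j(T_j\mid S_j),\\
f(S\mid T)&\le\sum_jf(S_j\mid T)\le\sum_jf_j(S_j\mid T_j).
\end{aligned}$$
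The coefficients $\beta$ and $\alpha-\beta$ are nonnegative. Substitute these three relations into (6), and then apply (6) to each $f_j$. ∎

## 4. Submodular costs

### 4.1 A game with unit weights

An *adversary* is a function $\sigma$ from binary strings of length less than $n$ to $\{0,1\}$. Given $\sigma$ and $t\in\{0,1\}^n$, put
$$s_i=\sigma(t_1\dots t_{i-1}),\qquad u_i=-\sum_{j\le i}g(s_j,t_j),\qquad \ell(t)=\sum_is_i(1-t_i).$$
We call $u_i$ the *slack*, with $u_0=0$. The string $t$ is *safe* if $u_i\ge0$ for every $i$.

**Lemma 8.** There is $x:\{0,1\}^n\to\mathbb R_{\ge0}$ of mass at most $d_*^n\exp(O(n^{2/3}\log 2n))$ such that, for every adversary,
$$\sum_{t\text{ safe}}x(t)\,c^{-\ell(t)}\ge1 .$$

*Proof.* Let $L=\lceil n^{1/3}\rceil$. Split the $n$ steps into $\lceil n/L\rceil$ consecutive *epochs* of length at most $L$. A *schedule* is a sequence of levels $(\theta_1,\dots,\theta_n)$ that is constant on each epoch. Define
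$$x_0(t)=\sum_{\text{schedules}}\ \prod_i\mu_{\theta_i}(t_i).$$
Its mass is at most $(n\Theta)^{\lceil n/L\rceil}d_*^n$.

*A feedback rule.* Fix an adversary. Put $\eta=\Theta n^{-2/3}$, and define the $\eta$-Lipschitz function
$$\varphi(u)=\begin{cases}\Theta,&u\le GL,\\ \max\{0,\ \Theta-\eta(u-GL)\},&u>GL.\end{cases}$$
Generate a random string $t$ as follows. If an epoch starts with slack $u$, let $\theta_i$, throughout that epoch, be the least level that is at least $\varphi(u)$. At step $i$, draw $t_i$ from $\nu_{\theta_i}(\cdot\mid s_i)$. This is well defined, because $\theta_i$ and $s_i$ depend only on earlier bits.

Let $P(t)$ be the probability of $t$, and let $\Gamma(t)=\sum_i\gamma_{\theta_i}(s_i,t_i)$. For each fixed $t$, the levels chosen along $t$ form a schedule. Keeping only that term of $x_0(t)$ and using Lemma 5(i), we obtain
$$x_0(t)\,c^{-\ell(t)}\ge P(t)\,e^{\Gamma(t)}. \tag{7}$$

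*The string is safe with probability at least $1/2$.* By Lemma 5(ii), (5) and a union bound, with probability at least $1/2$ no step with $\theta_i=\Theta$ has $g(s_i,t_i)>0$. Assume this holds.

If an epoch starts with slack in $[0,GL]$, its level is $\Theta$, so the slack does not decrease during it. If it starts with slack above $GL$, the slack cannot become negative within $L$ steps. By induction on the epochs, $t$ is safe.

*For safe $t$, $\Gamma(t)$ is not very negative.* Every point $v$ between $u_{i-1}$ and $u_i$ is within $GL$ of the slack at the start of the epoch containing step $i$. Hence $|\theta_i-\varphi(v)|\le\eta GL+1/n$. Using (4) and $|u_i-u_{i-1}|\le G$,
$$\begin{aligned}
-\Gamma(t)&\le\sum_i\theta_i(u_i-u_{i-1})\\
&\le\int_0^{u_n}\varphi(v)\,\mathrm dv+nG(\eta GL+1/n)\\
&\le GL\Theta+\frac{\Theta^2}{2\eta}+G^2\eta Ln+G\ =:\ H .
\end{aligned}$$
Here $H=O(n^{2/3}\Theta)$.

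Summing (7) over safe strings gives at least $e^{-H}/2$. So $x=2e^Hx_0$ has the required properties. ∎

### 4.2 The greedy order

**Proposition 9.** If $\alpha\ge\beta$, every cost function on $n$ elements has a fractional cover of mass at most $d_*^n\exp(O(n^{2/3}\log 2n))$.

*Proof.* Decode a string $t\in\{0,1\}^n$ into a set as follows. Start with $X_0=\emptyset$. At step $i$, let $e_i$ be the element not yet examined that maximizes $f(\{e\}\mid X_{i-1})$, breaking ties by a fixed order. Let $a_i$ be this maximum. Put $X_i=X_{i-1}\cup\{e_i\}$ if $t_i=1$, and $X_i=X_{i-1}$ otherwise. Finally, let $T(t)=X_n$.

The element $e_i$ depends only on $t_1,\dots,t_{i-1}$. Hence $t\mapsto T(t)$ is a bijection onto $2^U$. Submodularity and the greedy choice give
$$a_{i+1}=f(\{e_{i+1}\}\mid X_i)\le f(\{e_{i+1}\}\mid X_{i-1})\le a_i .$$
Thus $a_1\ge\dots\ge a_n\ge a_{n+1}:=0$.

Fix $S\subseteq U$. The rule "$s_i=1$ if and only if $e_i\in S$" is an adversary, and for it $\ell(t)=|S\setminus T(t)|$. Let $t$ be safe. Apply Lemma 7 to the singleton blocks $\{e_1\},\dots,\{e_n\}$ and sum by parts:
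$$\Delta_f(S,T(t))\le\sum_ia_i\,g(s_i,t_i)=-\sum_i(a_i-a_{i+1})u_i\le0 .$$
So the function of Lemma 8, transferred along the bijection, is a fractional cover. ∎

### 4.3 Proof of Theorem 1

Assume $n\ge2$. Split $U$ into $b=\lceil n/m\rceil$ blocks of size at most $m=\lceil\log_2n\rceil$, and run the following depth-first search.

At depth $j$, queries $(T_1,\ell_1),\dots,(T_{j-1},\ell_{j-1})$ have been chosen for the earlier blocks. Use Lemma 6 to compute a cover for $f(\cdot\mid T_{<j})$ on $B_j$, and branch over its queries $(T_j,\ell_j)$. At a leaf, send $(\bigcup_jT_j,\sum_j\ell_j)$ to the oracle. Return the cheapest answer.

*Correctness.* Given $S$, follow at each depth a query that serves $S\cap B_j$. By Lemma 7, the resulting leaf query serves $S$. So the leaf queries form a cover.

*Complexity.* By Proposition 9 and Lemma 6, every cover computed for $B_j$ has price at most $d_*^{|B_j|}\exp(O(m^{2/3}\log 2m))$, whatever the earlier choices. Prices multiply along a branch. Hence the leaves have total price at most
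$$d_*^n\exp\big(O(nm^{-1/3}\log 2m)\big)=d_*^n2^{o(n)}.$$
This also bounds the number of leaves. Each node needs polynomial time and space because $8^m=O(n^3)$, and the depth is at most $n$. ∎

## 5. Additive costs: the upper bound

**Proposition 10.** Every additive cost $w$ has a fractional cover of mass at most $Z(w)\operatorname{poly}(n)$.

*Proof.* *A path of level vectors.* Start with $\theta^0=(1/n,\dots,1/n)$ and $\lambda_0=0$. For each $i\in U$ and each integer $1\le j<n\Theta$, create an event at time $j/(nw_i)$ that raises coordinate $i$ from $j/n$ to $(j+1)/n$. Process the $N=n(n\Theta-1)$ events one at a time in order of time, breaking ties arbitrarily.

Let $\lambda_k$ be the time of the $k$th event, and let $\theta^k$ be the vector after it. Consecutive vectors differ in one coordinate, and $\theta^N=(\Theta,\dots,\Theta)$. For all $k$ and $i$,
$$|\theta_i^k-\lambda_kw_i|\le1/n\qquad\text{or}\qquad\theta_i^k=\Theta\le\lambda_kw_i. \tag{8}$$

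Put $\mu^k(T)=\prod_i\mu_{\theta_i^k}(t_i)$, where $t$ is the indicator vector of $T$. In either case of (8), Lemma 4 and (5) give $\ln d(\theta_i^k)\le\ln d(\lambda_kw_i)+O(1/n)$. So the mass $\prod_id(\theta^k_i)$ of $\mu^k$ is $O(Z(w))$.

*A coupling.* Fix $S$, with indicator vector $s$. Take independent uniform variables $\xi_i\in[0,1)$. Define random sets $T^0,\dots,T^N$ by setting $t_i^k=1$ if and only if $\xi_i<\nu_{\theta_i^k}(1\mid s_i)$. Put
$$\Gamma_k=\sum_i\gamma_{\theta_i^k}(s_i,t_i^k),\qquad D_k=\Delta_w(S,T^k).$$
Lemma 5(i) gives
$$\sum_{T:\ \Delta_w(S,T)\le0}\mu^k(T)\,c^{-|S\setminus T|}=\mathbb E\big[\mathbf 1_{\{D_k\le0\}}\,e^{\Gamma_k}\big]. \tag{9}$$
Only one summand of $\Gamma_k$ changes at each event. So by (4),
$$\Gamma_0\ge-G,\qquad|\Gamma_k-\Gamma_{k-1}|\le2G\Theta. \tag{10}$$

Let $\mathcal E$ be the event that $g(s_i,t_i^N)\le0$ for all $i$. By Lemma 5(ii) and (5), $\Pr[\mathcal E]\ge1/2$. On $\mathcal E$ we have $D_N\le0$, and we claim that
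$$\Gamma_k\ge\lambda_kD_k-G\qquad\text{for all }k. \tag{11}$$
To see this, write $g_i=g(s_i,t_i^k)$. In the first case of (8), $\theta_i^kg_i\ge\lambda_kw_ig_i-G/n$. In the second case, $t_i^k=t_i^N$, so $g_i\le0$ and $\theta_i^kg_i\ge\lambda_kw_ig_i$. Summing over $i$ and using (4) proves (11).

*The crossing.* On $\mathcal E$, let $k$ be the first index with $D_k\le0$. If $k=0$, then $\Gamma_k\ge-G$. Otherwise $D_{k-1}>0$, so (11) gives $\Gamma_{k-1}\ge-G$, and (10) gives $\Gamma_k\ge-3G\Theta$.

Consequently the sum of (9) over all $k$ is at least $e^{-3G\Theta}/2$. So $x=2e^{3G\Theta}\sum_k\mu^k$ is a fractional cover. Both $N$ and $e^{3G\Theta}$ are polynomial in $n$, which gives the bound on its mass. ∎

**Proof of Theorem 2(a).** Let $b=\lceil3/\varepsilon\rceil$; we may assume $n\ge b$. Sort the elements by decreasing weight and deal them cyclically into blocks $B_1,\dots,B_b$. By Proposition 10 and Lemma 6, in time $O^*(8^{n/b})\le O^*(2^{\varepsilon n})$ we obtain a cover for each block $B_j$ of price at most $Z(w|_{B_j})\operatorname{poly}(n)$.

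Ask all queries $(\bigcup_jT_j,\sum_j\ell_j)$ formed by choosing one query from each block. By Lemma 7 they form a cover. Since $b$ is constant, its price is at most
$$\operatorname{poly}(n)\prod_jZ(w|_{B_j}).$$

It remains to bound this product. Let $V$ be the total variation of $\ln d$, and put $A_j(\lambda)=\sum_{i\in B_j}\ln d(\lambda w_i)$. Pad the sorted list with zero weights until its length is divisible by $b$; this changes no $A_j$. Cut the list into consecutive groups of $b$ weights.

Each block takes one weight from each group, and the intervals spanned by different groups have disjoint interiors. Hence $|A_j(\lambda)-A_{j'}(\lambda)|\le V$ for all $j,j',\lambda$. It follows that
$$A_j(\lambda)\le V+\frac1b\sum_{j'}A_{j'}(\lambda)\le V+\frac1b\ln Z(w).$$
Taking the supremum over $\lambda$ separately for each $j$ gives $\prod_jZ(w|_{B_j})\le e^{bV}Z(w)$. This proves the price and time bounds.

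If $d_*>1$, choosing $2^\varepsilon\le d_*$ gives time $O^*(d_*^n)$. If $d_*=1$, then (2) forces $c=1$ and $\alpha\le\beta$. In that case the $n+1$ queries $(\emptyset,\ell)$ already form a cover. ∎

**Remark 11 (the exact case).** Lemmas 6 and 7 also hold for $\alpha=\beta=1$. For $c>1$, the function $x(T)=(1-1/c)^{|T|}$ is then a fractional cover of mass $(2-1/c)^n$, because
$$\sum_{T\subseteq S}(1-1/c)^{|T|}c^{-|S\setminus T|}=1 .$$
A constant number of blocks therefore gives deterministic time $O^*((2-1/c)^n)$ for exact monotone local search with additive costs.

## 6. Additive costs: the lower bound

**Proof of Theorem 2(b).** Choose $\lambda>0$ with $\prod_id(\lambda w_i)\ge Z(w)/2$. Rescaling the weights changes neither $Z(w)$ nor which answers are valid, so assume $\lambda=1$. Let
$$A=\{i:\ p(w_i)>0,\ w_i\le\Theta\},\qquad Z_A=\prod_{i\in A}d(w_i).$$
For $i\notin A$, (3), Lemma 4 and (5) give $d(w_i)\le1+1/n$. Hence $Z_A\ge Z(w)/(2e)$.

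*The planted set.* Choose $S\subseteq A$ by including each $i\in A$ independently with probability $\pi_{w_i}(1)$. For any fixed $T$, Lemma 5(iii) gives
$$\mathbb E\big[c^{-|S\setminus T|}e^{-\Delta_w(S,T)}\big]=e^{-w(T\setminus A)}/Z_A\le1/Z_A. \tag{12}$$
Since $0\le w(S)\le n\Theta$, there is an integer $W$ such that $W-1<w(S)\le W$ with probability at least $1/(n\Theta+1)$. From now on, condition on this event.

If $w(T)+\alpha w(S\setminus T)\le\beta W+\Theta$, then $\Delta_w(S,T)\le\beta+\Theta$. So Markov's inequality and (12) give, for each fixed query $(T,\ell)$,
$$\Pr\big[\,|S\setminus T|\le\ell\ \text{ and }\ w(T)+\alpha w(S\setminus T)\le\beta W+\Theta\,\big]\le\rho\,c^\ell, \tag{13}$$
where
$$\rho=\frac{(n\Theta+1)e^{\beta+\Theta}}{Z_A}\le\frac{\operatorname{poly}(n)}{Z(w)} .$$
If $w(A)\le\beta W$, then (13) for the query $(A,0)$ gives $\rho\ge1$, and the claim is trivial. So assume $w(A)>\beta W$.

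*The instances.* Define the monotone families
$$\mathcal F_0=\{X:w(X)>\beta W\},\qquad\mathcal F_S=\mathcal F_0\cup\{X:X\supseteq S\}.$$
Let $O_0(T)$ be a fixed lightest superset of $T$ in $\mathcal F_0$. This is a valid oracle for $\mathcal F_0$. If $T\notin\mathcal F_0$, adding elements of $A$ one at a time shows that $w(O_0(T))\le\beta W+\Theta$.

Call a query $(T,\ell)$ *revealing* if
$$|S\setminus T|\le\ell\qquad\text{and}\qquad w(T)+\alpha w(S\setminus T)<w(O_0(T)).$$
This forces $T\notin\mathcal F_0$. By (13), a fixed query is revealing with probability at most $\rho c^\ell$.

The oracle for $\mathcal F_S$ returns $T\cup S$ on revealing queries and $O_0(T)$ on all others. We check (1).

* On a revealing query, $T\cup S$ is a lightest superset of $T$ in $\mathcal F_S$.
* On any other query, consider $Y$ with $|Y|\le\ell$ and $T\cup Y\in\mathcal F_S$. If $T\cup Y\in\mathcal F_0$, then $O_0(T)$ is no heavier than $T\cup Y$. Otherwise $Y\supseteq S\setminus T$, so $|S\setminus T|\le\ell$. As the query is not revealing, $w(O_0(T))-w(T)\le\alpha w(S\setminus T)\le\alpha w(Y\setminus T)$.

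Also, if $X\in\mathcal F_S\setminus\mathcal F_0$, then $(X,0)$ is revealing.

*Indistinguishability.* Fix the algorithm's random bits and run it on $(\mathcal F_0,O_0)$. Regard each membership query $X$, and also the output $X$, as a query $(X,0)$. All queries of this run are independent of $S$, and their total price is at most $Q+1$.

If none is revealing, the run on $\mathcal F_S$ is identical. Its output is then infeasible or has weight above $\beta W\ge\beta w(S)$, so the algorithm fails. A union bound, averaged over the random bits, gives $1/2\le\rho(Q+1)$. ∎

**Proof of Theorem 2(c).** By [2], $\operatorname{amls}(\alpha,c,\beta)$ is the infimum of the bases achievable by randomized $\beta$-approximations for unit weights. For unit weights, $Z(w)=d_*^n$. The algorithm of part (a) works with the oracles of [2], as noted in §1.1, and the oracles built for part (b) are valid in that model. Hence the infimum equals $d_*$.

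For $c=\infty$, formula (2) gives $d_*=1+\max_z(1-z)z^{\beta-1}=\operatorname{brute}(\beta)$. ∎

## 7. Proof of Theorem 3

*The instances.* Put $r=\lceil\varepsilon n/3\rceil$ and $R=\lfloor\beta r\rfloor+1$, so that $R\le n$ for large $n$. Include each element in $S$ independently with probability $1/\beta-\varepsilon/3$. With probability $1-o(1)$,
$$|S|-r\ge(1/\beta-\varepsilon)n. \tag{14}$$
Define the matroid rank functions
$$f_0(X)=\min\{|X|,R\},\qquad f_S(X)=\min\{|X|,\ r+|X\setminus S|,\ R\}.$$
The second belongs to a truncation of the direct sum of a uniform matroid and a free matroid. Let
$$\mathcal F_0=\{X:f_0(X)=R\},\qquad\mathcal F_S=\{X:f_S(X)=R\ \text{ or }\ X\supseteq S\}.$$

The oracle for $(f_0,\mathcal F_0)$ always returns $U$. The oracle for $(f_S,\mathcal F_S)$ returns $T\cup S$ if $|S\setminus T|\le\ell$ and $f_S(T\cup S)<R$, and returns $U$ otherwise. Both satisfy (1) with $\alpha=1$. Indeed, in the first instance all feasible sets cost $R$, and in the second every feasible set of cost below $R$ contains $S$.

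*Exposed sets.* Call $X$ *exposed* if $f_S(X)\ne f_0(X)$. Equivalently, $|X\cap S|>r$ and $r+|X\setminus S|<R$. For an exposed set, $|X\setminus S|\le(\beta-1)r$, so $|X\cap S|\ge|X|/\beta$, and also $|X|>r$. By Hoeffding's inequality, a fixed set is exposed with probability at most
$$\exp(-2(\varepsilon/3)^2r)\le\exp(-2\varepsilon^3n/27).$$

Assume (14), and let $X$ be a set that is not exposed.

* The two instances agree on the value and the feasibility of $X$. Indeed, a superset of $S$ with $f_S$-cost below $R$ would be exposed.
* Both oracles answer $(X,\ell)$ with $U$ whenever $\ell<(1/\beta-\varepsilon)n$. Otherwise $|X\cap S|\ge|S|-\ell>r$ and $r+|X\setminus S|=f_S(X\cup S)<R$, so $X$ would be exposed.
* If $X$ is feasible, it costs $R>\beta r=\beta f_S(S)$, so it is not a $\beta$-approximation for $(f_S,\mathcal F_S)$.

Suppose the algorithm's price is always below $c^{(1/\beta-\varepsilon)n}$. Then all its extension queries have $\ell<(1/\beta-\varepsilon)n$. Its run on $(f_0,\mathcal F_0)$ is independent of $S$ and involves at most $\exp(\varepsilon^3n/27)+1$ sets, including the output. With probability $1-o(1)$, (14) holds and none of these sets is exposed. In that case the run on $(f_S,\mathcal F_S)$ is identical and fails. This proves the lower bound.

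*The asymptotics.* By (2), $d(\theta)-1$ is the positive part of
$$\frac{(1-z)z^{\alpha-1}(cz^{\beta-\alpha}-1)}{c-z^\alpha}.$$
For $\alpha=\beta$ this is at most $(c-1)/\beta$, because $c-z^\beta\ge1-z^\beta\ge\beta z^{\beta-1}(1-z)$.

For $\alpha<\beta$, it is positive only if $\theta=x\ln c$ with $0<x<1/(\beta-\alpha)$. Uniformly on this range, as $c\downarrow1$, it equals
$$\left(\frac{x\,(1-(\beta-\alpha)x)}{1+\alpha x}+o(1)\right)\ln c .$$
Let $\tau$ be the maximum of this fraction on $[0,1/(\beta-\alpha)]$. Throughout that interval,
$$\beta x(1-(\beta-\alpha)x)-(1+\alpha x)=\big((\beta-\alpha)x-1\big)-\beta(\beta-\alpha)x^2<0 .$$
Hence $\tau<1/\beta$. ∎
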